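# An elementary proof of the Henriques–Şega theorem on short Gorenstein rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a Gorenstein local ring with $\mathfrak m^4=0$, embedding dimension $e\ge3$, and an exact zero divisor. Henriques and Şega proved that every finitely generated $R$-module has a Koszul syzygy, and a rational Poincaré series with denominator $1-et+et^2-t^3$. We give a short, self-contained proof of this theorem and of its non-Gorenstein form. We tensor a minimal resolution with one explicit complex and apply Hilbert's basis theorem.

## 1. Introduction

### Notation

Throughout, $(R,\mathfrak m,k)$ is a commutative artinian local ring and $M$ is a finitely generated $R$-module. We write $\ell$ for length and put

$$G=\bigoplus_{p\ge0}\mathfrak m^p/\mathfrak m^{p+1},\qquad e=\dim_kG_1,\qquad s=\dim_k(0:\mathfrak m),$$

$$H_R(t)=\sum_p(\dim_kG_p)\,t^p,\qquad P_M(t)=\sum_n\dim_k\operatorname{Tor}^R_n(M,k)\,t^n.$$

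Elements $a,b\in\mathfrak m$ form an *exact pair* if $(0:a)=bR$ and $(0:b)=aR$. An *exact zero divisor* is a member of an exact pair.

A nonnegatively graded complex $X$ of finite free $R$-modules is *minimal* if $\partial X\subseteq\mathfrak mX$. Its *linear part* [EFS, HI] is

$$\operatorname{lin}X=\bigoplus_{p\ge0}\mathfrak m^pX/\mathfrak m^{p+1}X.$$

We call $p$ the *weight*. The differential is induced by $\partial$ and raises the weight by one. Thus $\operatorname{lin}X$ is the complex of free $G$-modules obtained by replacing each matrix entry of $\partial$ with its class in $\mathfrak m/\mathfrak m^2$. In particular,

$$\operatorname{lin}(X\otimes_RY)=\operatorname{lin}X\otimes_G\operatorname{lin}Y.$$

A module with minimal free resolution $F$ is *Koszul* if $\mathrm H_n(\operatorname{lin}F)=0$ for all $n>0$. (Then $\operatorname{lin}F$ resolves the associated graded module [HI, 1.5], so this agrees with the definition in [HS].) The ring $R$ is *Koszul* if $k$ is a Koszul module.

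### The theorems

**Theorem A** ([HS, main theorem and 4.2]). *Let $R$ be Gorenstein with $\mathfrak m^4=0$ and $e\ge3$. Suppose that $(0:a)$ is principal for some nonzero $a\in\mathfrak m$. Then:*

1. $H_R(t)=1+et+et^2+t^3$;
2. $H_R(-t)P_k(t)=1$;
3. $H_R(-t)P_M(t)\in\mathbb Z[t]$ *for every $M$;*
4. *$R$ is Koszul, and every $M$ has a Koszul syzygy;*
5. *$G$ is Gorenstein.*

**Theorem B** ([HS, 3.3 and 3.4]). *Suppose that $H_R(t)=1+et+et^2+t^3$ and that $R$ has an exact zero divisor. Then*

$$R\text{ is Koszul}\iff G\text{ is quadratic}\iff e\ge s+2.$$

*When these conditions hold, so do conclusions (2)–(4) of Theorem A.*

### Previous work

For Gorenstein rings with $\mathfrak m^3=0$, rationality of Poincaré series is due to Sjödin [Sj]. The existence of Koszul syzygies over these rings, when $e\ge 2$, is due to Avramov, Iyengar and Şega [AIS]. For $\mathfrak m^4=0$, rationality can fail [Bø]. Conca, Rossi and Valla [CRV] proved that generic graded Gorenstein algebras of socle degree three with $e\ge3$ are Koszul.

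The only earlier proof of Theorems A and B that I know is the one in [HS]. It extends the residue field, takes a Cohen presentation, and constructs a codimension two complete intersection $Q$ mapping onto $R$ by a three-case analysis. It then proves that $Q\to R$ is Golod, using Levin's theory of large homomorphisms and a theorem of [AIS] proved with Massey operations. Finally it applies Herzog and Iyengar's theorem [HI, 5.9], which rests on Koszul duality and on the work of Backelin and Roos [BR] on Yoneda algebras.

Later work on related classes of rings also goes through Golod homomorphisms [RS, CINR, AS, Gup]. The theorem of [RS] on compressed Gorenstein rings excludes socle degree three.

### What is new

The contribution of this paper is a direct proof of the following criterion. The theorems follow from it by a length count and linear algebra.

**Theorem C.** *Suppose that $a,b,c,d\in\mathfrak m$ satisfy:*

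- **(H1)** $ab=0$ *and* $cd\in a\mathfrak m$;
- **(H2)** $(0:a)\cap\mathfrak m^{p+1}\subseteq b\mathfrak m^p$ *and* $(0:b)\cap\mathfrak m^{p+1}\subseteq a\mathfrak m^p$ *for all* $p\ge1$;
- **(H3)** $\mathfrak m^2=(a,c)\mathfrak m=(a,d)\mathfrak m$.

*Then conclusions (2)–(4) of Theorem A hold.*

The proof uses no field extension, Cohen presentation, Golod or large homomorphism, Yoneda algebra, or spectral sequence. Beyond basic homological algebra, Theorem A needs only Hilbert's basis theorem and the equality $(0:(0:I))=I$ in an artinian Gorenstein ring.

Some ingredients have clear precedents. The complex $T$ below is an instance of Tate's construction [Ta], written in a basis. Artinian modules over operators of degree $-2$ go back to Gulliksen [Gul]. Statements like Lemma 1 are used in [AIS] and [AS] to construct Golod homomorphisms. The length count in Section 3 condenses those of [HS].

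The shortcut is Lemma 2, which lets finiteness pass directly from an ordinary homology module to the homology of a linear part. The strategy was suggested by coherence arguments for graded algebras in [BR, Pi], but it uses no result from them.

## 2. Proof of Theorem C

### The complex $T$

Write $cd=ah$ with $h\in\mathfrak m$, and put

$$(a_i,c_i,h_i)=\begin{cases}(a,c,0)&\text{for }i\text{ odd},\\ (b,d,h)&\text{for }i\text{ even}.\end{cases}$$

Let $T$ be the free $R$-module on symbols $[i,j]$ of degree $i+j$, for $i,j\ge0$. A symbol with a negative entry means zero. Define

$$\partial[i,j]=a_i\,[i-1,j]+(-1)^ic_j\,[i,j-1]-h_i\,[i+1,j-2].$$

Call the three summands, with their signs, $\partial_0,\partial_1,\partial_2$. We have $\partial_0^2=0$ because $ab=0$, and $\partial_2^2=0$ because $h_ih_{i+1}=0$. The sign $(-1)^i$ makes $\partial_1$ anticommute with both $\partial_0$ and $\partial_2$. Finally,

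$$(\partial_1^2+\partial_0\partial_2+\partial_2\partial_0)[i,j]=(cd-ah)[i,j-2]=0.$$

So $T$ is a minimal complex.

Define commuting operators on $T$ by

$$x[i,j]=[i-2,j],\qquad y[i,j]=[i,j-2].$$

They commute with $\partial$. Indeed, the coefficients of $\partial$ depend only on parities, and $\partial$ preserves both the span of the symbols with $i\le1$ and the span of those with $j\le1$.

Thus the ring $S=R[x,y]$, with $x,y$ of degree $-2$, acts on $T$. It also acts on $\operatorname{lin}T$, with $R$ acting through $k=G_0$, and on tensor products with these complexes.

We grade $S$-modules by homological degree. We call such a module *artinian* if its graded submodules satisfy the descending chain condition. This property passes to graded submodules, quotients, shifts and extensions.

Let $F$ be the minimal free resolution of $M$, and put $X=F\otimes_RT$.

### Three lemmas

**Lemma 1.** *For $p\ge1$, every cycle in $\mathfrak m^{p+1}X$ lies in $\partial(\mathfrak m^pX)$.*

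*Proof.* We first prove this with $T$ in place of $X$. Let $z\in\mathfrak m^{p+1}T_n$ be a nonzero cycle, and let $r[i,j]$ be its nonzero term with the largest $j$.

- If $i>0$, the coefficient of $[i-1,j]$ in $\partial z$ is $a_ir$, so $a_ir=0$. By (H2), $r=a_{i+1}u$ with $u\in\mathfrak m^p$. Put $w=u[i+1,j]$.
- If $i=0$, then (H3) gives $r=au+c_{j+1}v$ with $u,v\in\mathfrak m^p$. Put $w=u[1,j]+v[0,j+1]$.

In both cases $z-\partial w$ is a cycle in $\mathfrak m^{p+1}T_n$ whose terms all have second index less than $j$. Induction on $j$ proves the assertion for $T$.

Now let $z\in\mathfrak m^{p+1}X_n$ be a nonzero cycle, and let $z_q\in F_q\otimes T$ be its nonzero component with the largest $q$. Then $(1\otimes\partial)z_q=0$. Since $F_q\otimes T$ is a direct sum of copies of $T$, we have $z_q=(-1)^q(1\otimes\partial)w$ for some $w\in\mathfrak m^p(F_q\otimes T)$. As $X$ is minimal, $z-\partial w$ is a cycle in $\mathfrak m^{p+1}(F_{<q}\otimes T)$. Induct on $q$. ∎

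Let $U\subseteq\mathrm H(X)$ be the $S$-submodule of classes represented by cycles in $\mathfrak mX$.

**Lemma 2.** *The homology $\mathrm H(\operatorname{lin}X)$ is concentrated in weights $0$ and $1$. Reduction of cycles modulo $\mathfrak mX$ and modulo $\mathfrak m^2X$, respectively, gives $S$-linear surjections*

$$\mathrm H(X)\twoheadrightarrow\mathrm H(\operatorname{lin}X)_{\text{weight }0},\qquad U\twoheadrightarrow\mathrm H(\operatorname{lin}X)_{\text{weight }1}.$$

*Proof.* A cycle of weight $p\ge0$ in $\operatorname{lin}X$ is represented by an element $z\in\mathfrak m^pX$ with $\partial z\in\mathfrak m^{p+2}X$. By Lemma 1, $\partial z=\partial w$ for some $w\in\mathfrak m^{p+1}X$. Replacing $z$ by $z-w$, we may assume that $z$ is a cycle of $X$.

If $p\ge2$, Lemma 1 gives $z\in\partial(\mathfrak m^{p-1}X)$, so $z$ represents a boundary of $\operatorname{lin}X$.

For $p=0,1$, the first paragraph shows that the displayed maps are onto. They are well defined because a boundary $\partial v$ is zero modulo $\mathfrak mX$, and its class modulo $\mathfrak m^2X$ is the boundary in $\operatorname{lin}X$ of the class of $v$ in $X/\mathfrak mX$. ∎

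**Lemma 3.** *Let $C$ be a complex of $G$-modules.*

1. *If $\mathrm H(C\otimes_G\operatorname{lin}T)$ is artinian, then $\mathrm H_n(C)=0$ for $n\gg0$.*
2. *If $\mathrm H(C\otimes_G\operatorname{lin}T)=0$, then $\mathrm H(C)=0$.*

*Proof.* Let $T'\subseteq T$ be spanned by the symbols with $j\le1$, and let $K$ be spanned by those with $i,j\le1$. Then $K$ is the Koszul complex on $a,c$. There are exact sequences

$$0\to T'\to T\xrightarrow{\,y\,}T\to0,\qquad 0\to K\to T'\xrightarrow{\,x\,}T'\to0.$$

They are $S$-linear and split as sequences of $R$-modules, so they remain exact under $C\otimes_G\operatorname{lin}(-)$. By the two long exact sequences, $W=\mathrm H(C\otimes_G\operatorname{lin}K)$ is artinian in case (1) and zero in case (2).

Since $x$ and $y$ kill $K$, the subspaces $W_{\ge n}$ form a descending chain of $S$-submodules. So in case (1) we have $W_n=0$ for $n\gg0$.

It remains to see that $W_n=0$ implies $\mathrm H_n(C)=0$. Let $K(g)$ be the Koszul complex on an element $g\in G_1$. For any complex $D$ of $G$-modules, the Koszul long exact sequence gives an injection

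$$\mathrm H_n(D)/g\,\mathrm H_n(D)\hookrightarrow\mathrm H_n(D\otimes_GK(g)).$$

If the target vanishes, so does $\mathrm H_n(D)$, because $g$ is nilpotent. Apply this twice, to the classes of $a$ and $c$ in $G_1$. ∎

### Every module has a Koszul syzygy

Since $T$ is a bounded below complex of free modules, the augmentation $F\to M$ induces an $S$-linear isomorphism

$$\mathrm H(X)\cong\mathrm H(M\otimes_RT).\tag{$*$}$$

The graded $k$-dual of $k\otimes_RT$ is a free $k[x,y]$-module of rank four, with basis dual to the symbols having $i,j\le1$. It is noetherian by Hilbert's basis theorem, so $k\otimes_RT$ is artinian. By induction on $\ell(M)$, so is $M\otimes_RT$.

By $(*)$, the module $\mathrm H(X)$ is artinian, and hence so is its submodule $U$. By Lemma 2,

$$\mathrm H(\operatorname{lin}X)=\mathrm H(\operatorname{lin}F\otimes_G\operatorname{lin}T)$$

is artinian. By Lemma 3(1), there is an $N\ge0$ with $\mathrm H_n(\operatorname{lin}F)=0$ for all $n>N$. The $N$th syzygy of $M$ is resolved by $F_{\ge N}$, and is therefore Koszul.

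### The ring is Koszul

Take $M=k$. The differential of $k\otimes_RT$ is zero, so $(*)$ is an isomorphism $\mathrm H(X)\to k\otimes_RT$. This map kills $U$, so $U=0$. It also factors as

$$\mathrm H(X)\longrightarrow\mathrm H(\operatorname{lin}F\otimes_G\operatorname{lin}T)\longrightarrow k\otimes_G\operatorname{lin}T=k\otimes_RT.$$

The first map is reduction modulo $\mathfrak mX$, and the second is induced by the augmentation $\varepsilon\colon\operatorname{lin}F\to k$.

Since $U=0$, the first map is onto by Lemma 2. Hence the second is bijective, which means that $(\ker\varepsilon)\otimes_G\operatorname{lin}T$ is exact. By Lemma 3(2), $\ker\varepsilon$ is exact. Thus $\operatorname{lin}F$ resolves $k$, and $R$ is Koszul.

### Poincaré series

The complex $\operatorname{lin}F$ is the direct sum of the finite complexes

$$L^q=\bigoplus_{n+p=q}\mathfrak m^pF_n/\mathfrak m^{p+1}F_n\qquad(q\ge0).$$

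The coefficient of $t^q$ in $H_R(-t)P_M(t)$ is $(-1)^q$ times the Euler characteristic of $L^q$.

We have shown that $\mathrm H(\operatorname{lin}F)$ is finite-dimensional over $k$. So $L^q$ is exact for $q\gg0$, which gives conclusion (3). For $M=k$, we have $L^0=k$ and every other $L^q$ is exact, which gives conclusion (2). This proves Theorem C. ∎

## 3. Finding $a,b,c,d$

**Lemma 4.** *Let $\mathfrak m^4=0$ and let $a,b$ be an exact pair. Assume one of the following:*

- *(i) $R$ is Gorenstein and $e\ge3$;*
- *(ii) $H_R(t)=1+et+et^2+t^3$ and $e\ge3$;*
- *(iii) $H_R(-1)=0$ and $a,b\notin\mathfrak m^2$.*

*Then $a,b\notin\mathfrak m^2$ and $a\mathfrak m^2=b\mathfrak m^2=\mathfrak m^3$. Moreover,*

$$aR\cap\mathfrak m^{p+1}=a\mathfrak m^p,\qquad bR\cap\mathfrak m^{p+1}=b\mathfrak m^p\qquad(p\ge0),\tag{$\dagger$}$$

*so (H2) holds. Finally, (i) implies (ii).*

*Proof.* The isomorphism $R/bR\cong aR$ gives $\ell(a\mathfrak m)=\ell(\mathfrak m/bR)\ge e-1$. In cases (i) and (ii), we have $\ell(\mathfrak m^3)\le1<e-1$. So $a\mathfrak m\not\subseteq\mathfrak m^3$, and $a\notin\mathfrak m^2$. By symmetry, $b\notin\mathfrak m^2$.

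In all three cases, then, $\ell(aR/a\mathfrak m^2)=\ell(R/(bR+\mathfrak m^2))=e$, and likewise with $a$ and $b$ interchanged. Hence

$$\ell(R)=\ell(aR)+\ell(bR)=2e+\ell(a\mathfrak m^2)+\ell(b\mathfrak m^2).$$

In cases (ii) and (iii), we also have $\ell(R)=H_R(1)-H_R(-1)=2e+2\ell(\mathfrak m^3)$. Comparing the two formulas gives $a\mathfrak m^2=b\mathfrak m^2=\mathfrak m^3$.

In case (i), $a\mathfrak m$ has length at least two, so it is not contained in the socle. Thus $a\mathfrak m^2\ne0$, and similarly $b\mathfrak m^2\ne0$. Both ideals therefore equal $\mathfrak m^3$ and have length one. So $\ell(R)=2e+2$, which forces $\dim_kG_2=e$ and proves (ii).

The equalities $(\dagger)$ are trivial for $p=0$. For $p=1$ they follow from $a,b\notin\mathfrak m^2$. For $p\ge2$ they follow from $a\mathfrak m^p=b\mathfrak m^p=\mathfrak m^{p+1}$. ∎

**Lemma 5.** *In case (ii) of Lemma 4, let $\mathfrak n$ be the maximal ideal of $R/aR$. Then $\mathfrak n^2\cong k$, and the symmetric bilinear form*

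$$\beta\colon\mathfrak n/\mathfrak n^2\times\mathfrak n/\mathfrak n^2\to\mathfrak n^2$$

*given by multiplication has rank $e-s$. If $e\ge s+2$, there are $c,d\in\mathfrak m$ satisfying (H1) and (H3).*

*Proof.* Under the isomorphism $R/aR\cong bR=(0:a)$, the ideal $\mathfrak n^2$ corresponds to $b\mathfrak m^2=\mathfrak m^3\cong k$. The socle of $R/aR$ corresponds to the socle of $(0:a)$, which is $(0:\mathfrak m)$.

The radical of $\beta$ is $\operatorname{soc}(R/aR)/\mathfrak n^2$, so it has dimension $s-1$. Since $\dim_k\mathfrak n/\mathfrak n^2=e-1$, the rank of $\beta$ is $e-s$.

Suppose the rank is at least two. In the quotient by the radical, choose a nonzero vector and a nonzero vector orthogonal to it. Lift them to $c,d\in\mathfrak m$. Then $cd\in aR$ and $c\mathfrak n=d\mathfrak n=\mathfrak n^2$. Since $aR\cap\mathfrak m^2=a\mathfrak m$, these relations give (H1) and (H3). ∎

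**Proof of Theorem A(1)–(4).** Write $(0:a)=bR$. Then $b\in\mathfrak m$ because $a\ne0$, and $(0:b)=(0:(0:a))=aR$ because $R$ is Gorenstein. So $a,b$ is an exact pair. Lemma 4 gives (1) and (H2). Since $s=1$ and $e\ge3$, Lemma 5 gives (H1) and (H3). Theorem C now gives (2)–(4). ∎

## 4. The remaining assertions

Assume case (ii) of Lemma 4, and let $a^*,b^*\in G_1$ be the classes of $a,b$. By $(\dagger)$, the associated graded rings of $R/aR$ and $R/bR$ are $G/a^*G$ and $G/b^*G$. In particular, $G/a^*G$ has Hilbert series $1+(e-1)t+t^2$, and the product of linear forms in it is given by $\beta$.

**Proof of Theorem A(5).** The preceding paragraph gives

$$\dim_ka^*G+\dim_kb^*G=\ell(aR)+\ell(bR)=\dim_kG.$$

Since $a^*b^*=0$, it follows that $a^*,b^*$ is an exact pair in the local ring $G$. Lemma 5 therefore applies to both $R$ and $G$, with the same form $\beta$. So the two rings have the same socle dimension, and $G$ is Gorenstein. ∎

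**Proof of Theorem B.** If $e\ge s+2$, then $e\ge3$. Lemmas 4 and 5 and Theorem C give conclusions (2)–(4). In particular, $R$ is Koszul.

If $R$ is Koszul, then $k$ has a linear free resolution over $G$. A standard graded algebra with this property is defined by quadrics; see, for example, [Fr].

Finally, suppose that $G$ is quadratic. It is an artinian quotient of a polynomial ring in $e\ge1$ variables by $\binom{e+1}2-e=\binom e2$ quadrics. Krull's height theorem gives $\binom e2\ge e$, so $e\ge3$ and Lemmas 4 and 5 apply.

The form $\beta$ is nonzero, because $\mathfrak n^2\ne0$. Suppose it has rank one. Then the quotient of $G/a^*G$ by the linear forms in the radical of $\beta$ has Hilbert series $1+t+t^2$, so it is $k[z]/(z^3)$. This is impossible, since a quotient of a quadratic algebra by linear forms is quadratic. Hence $e-s=\operatorname{rank}\beta\ge2$. ∎

**Remark.** The more general statement [HS, 3.11] also follows. It assumes that $\mathfrak m^4=0$ and $H_R(-1)=0$, that there is an exact pair $a,b\notin\mathfrak m^2$, and that some $c\in\mathfrak m$ satisfies $c^2\in aR$ and $\mathfrak m^2\subseteq c\mathfrak m+aR$. By case (iii) of Lemma 4, conditions (H1)–(H3) hold with $d=c$, so Theorem C applies.

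That statement also allows the elements to exist only in a flat local extension $R'$ with maximal ideal $\mathfrak mR'$ and residue field $k'$. The conclusions descend to $R$. Indeed, $R'\otimes_RF$ is a minimal resolution of $R'\otimes_RM$, and $\operatorname{lin}(R'\otimes_RF)\cong k'\otimes_k\operatorname{lin}F$.

## References

- **[AS]** R. Ahangari Maleki, L. M. Şega, *The absolutely Koszul and Backelin–Roos properties for spaces of quadrics of small codimension*, arXiv:1810.05813.
- **[AIS]** L. L. Avramov, S. B. Iyengar, L. M. Şega, *Free resolutions over short local rings*, J. London Math. Soc. 78 (2008), 459–476.
- **[BR]** J. Backelin, J.-E. Roos, *When is the double Yoneda Ext-algebra of a local Noetherian ring again Noetherian?*, in Lecture Notes in Math. 1183, Springer, 1986.
- **[Bø]** R. Bøgvad, *Gorenstein rings with transcendental Poincaré series*, Math. Scand. 53 (1983), 5–15.
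- **[CINR]** A. Conca, S. B. Iyengar, H. D. Nguyen, T. Römer, *Absolutely Koszul algebras and the Backelin–Roos property*, arXiv:1411.7938.
- **[CRV]** A. Conca, M. E. Rossi, G. Valla, *Gröbner flags and Gorenstein algebras*, Compositio Math. 129 (2001), 95–121.
- **[EFS]** D. Eisenbud, G. Fløystad, F.-O. Schreyer, *Sheaf cohomology and free resolutions over exterior algebras*, Trans. Amer. Math. Soc. 355 (2003), 4397–4426.
- **[Fr]** R. Fröberg, *Koszul algebras*, in Lecture Notes in Pure and Appl. Math. 205, Dekker, 1999, 337–350.
- **[Gul]** T. H. Gulliksen, *A change of ring theorem with applications to Poincaré series and intersection multiplicity*, Math. Scand. 34 (1974), 167–183.
- **[Gup]** A. Gupta, *A criterion for modules over Gorenstein local rings to have rational Poincaré series*, Pacific J. Math. 305 (2020), 165–187; arXiv:2603.03858.
- **[HS]** I. B. Henriques, L. M. Şega, *Free resolutions over short Gorenstein local rings*, arXiv:0904.3510. Numbering follows the version dated 20 October 2009.
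- **[HI]** J. Herzog, S. Iyengar, *Koszul modules*, J. Pure Appl. Algebra 201 (2005), 154–188.
- **[Pi]** D. Piontkovski, *Coherent algebras and noncommutative projective lines*, J. Algebra 319 (2008), 3280–3290.
- **[RS]** M. E. Rossi, L. M. Şega, *Poincaré series of modules over compressed Gorenstein local rings*, Adv. Math. 259 (2014), 421–447.
- **[Sj]** G. Sjödin, *The Poincaré series of modules over Gorenstein rings with $\mathfrak m^3=0$*, Preprint 2, Stockholms Universitet, 1979.
- **[Ta]** J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957), 14–27.
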